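\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bg}{\bar\gamma}

\begin{document}

\title[The Staic--Turaev theorem]{A short proof of the Staic--Turaev theorem on 2-dimensional HQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Staic and Turaev associated a twisted Frobenius algebra with every 2-dimensional Homotopy Quantum Field Theory (HQFT) with arbitrary target, and showed that this algebra determines the HQFT. We give a short proof in which surfaces are mapped to a graph and the $k$-invariant enters through a single identity in a crossed module. We also show that the algebra must be taken up to isomorphism. Its coboundary equivalence class, which appears in the original statement, does not determine the HQFT in general.
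\end{abstract}

\maketitle

\section*{Introduction}

A 2-dimensional Topological Quantum Field Theory \cite{At} represents circles by vector spaces and surfaces by linear maps, and it is encoded by a commutative Frobenius algebra. In a Homotopy Quantum Field Theory (HQFT), a notion due to Turaev \cite{Tu1,Tu2}, the circles and surfaces carry maps to a space $X$. The corresponding algebras were found by Turaev for aspherical $X$, and by Brightwell and Turner \cite{BT} for simply connected $X$. Porter and Turaev \cite{PT} treated a combinatorial version of HQFTs over a crossed module.

Staic and Turaev \cite{ST} considered an arbitrary $X$, with $G=\pi_1(X)$ and $A=\pi_2(X)$. A choice $\Omega$ of loops and triangles in $X$ gives a cocycle $\kappa:G^3\to A$ representing the first $k$-invariant. Their result has three parts. Every $X$-HQFT has an underlying twisted Frobenius algebra (TF-algebra) $V^\Omega$ over $(G,A,\kappa)$; a change of $\Omega$ changes it by a coboundary transformation; and $V^\Omega$ determines the HQFT. They verify the axioms one by one on triangulated surfaces, following the values of $\kappa$ through changes of triangulation.

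We prove all three parts, for every $X$, by separating the topology from the cocycle. Surfaces mapped to a graph in place of $X$ give an \emph{associative} algebra $L$ graded by a free group, and discs in $X$ give units of $L$. The TF-algebra is a subspace of $L$, with the product corrected by such units. After we adjoin the free group to $L$, the twisted action of $G$ becomes conjugation, and the cocycle factors in the axioms come from moving brackets. Finally, one formula expresses the value of any connected surface in terms of $L$.

The third part needs a correction. Theorem 3.3 of \cite{ST} (we refer to the arXiv version) says that two HQFTs are isomorphic if and only if their TF-algebras are \emph{coboundary equivalent}. Its proof begins by replacing a coboundary equivalence with an isomorphism of TF-algebras for a common $\Omega$, and then extends that isomorphism to the HQFTs. The extension statement is our Theorem~\ref{main}. The replacement is valid if $H^2(G,A)=0$, but not in general: the statement as worded fails for the wedge of a torus and a sphere (Example~\ref{counter}).

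Several ingredients are known. Parts (i)--(iii) of Lemma~\ref{L} are Turaev's construction of a crossed algebra \cite{Tu1} in the case of a free group; we include a proof. Part (iv) makes $L$ a crossed $\mathcal C$-algebra in the sense of \cite{PT}. The description of $\kappa$ by a crossed module is that of MacLane and Whitehead \cite{MW}. The factors $l$ and $h$ below are familiar from the twisted Drinfeld double \cite{DPR,Wi}. What we add is the passage between $L$ and the TF-algebra, and the counterexample. The proof uses no result of \cite{ST} or \cite{PT} and no classification of field theories.

Sections 1 and 2 contain the algebraic and the topological definitions. Section 3 contains the proof. Section 4 compares isomorphism with coboundary equivalence.

All vector spaces and tensor products are over a fixed field $K$.

\section{Twisted Frobenius algebras}

\subsection{Notation}
Let $G$ be a group with unit $\varepsilon$, and let $A$ be a left $G$-module, written multiplicatively. We write ${}^\alpha a$ for the action and put ${}^\beta\alpha=\beta\alpha\beta^{-1}$ for $\alpha,\beta\in G$. The coboundaries of $\psi:G\to A$ and $\omega:G^2\to A$ are
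\begin{align*}
\delta\psi(\alpha,\beta)&={}^\alpha\psi(\beta)\,\psi(\alpha\beta)^{-1}\psi(\alpha),\\
\delta\omega(\alpha,\beta,\gamma)&={}^\alpha\omega(\beta,\gamma)\,\omega(\alpha\beta,\gamma)^{-1}\omega(\alpha,\beta\gamma)\,\omega(\alpha,\beta)^{-1}.
\end{align*}
A cochain is \emph{normalized} if it equals $1$ whenever an argument is $\varepsilon$.

\subsection{The axioms}
Let $\kappa:G^3\to A$ be a normalized cocycle. Following \cite{ST}, a \emph{TF-algebra} over $(G,A,\kappa)$ is a graded $K[A]$-module $V=\bigoplus_{\alpha\in G}V_\alpha$, with all $V_\alpha$ of finite dimension over $K$, which has the following structure.

1) For $u\in V_\alpha$ and $a\in A$ we have $au={}^\alpha a\,u$.

2) There is a $K[A]$-bilinear product $*:V_\alpha\times V_\beta\to V_{\alpha\beta}$ with a unit $1\in V_\varepsilon$, and for $u\in V_\alpha$, $v\in V_\beta$, $w\in V_\gamma$,
\begin{equation}\label{assoc}
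(u*v)*w=\kappa(\alpha,\beta,\gamma)\,u*(v*w).
\end{equation}

3) There is a non-degenerate symmetric bilinear form $\eta$ on $V_\varepsilon$ such that $\eta(u*v,1)$ is a non-degenerate pairing of $V_\alpha$ with $V_{\alpha^{-1}}$ for each $\alpha$.

4) There are linear isomorphisms $\varphi_\beta:V_\alpha\to V_{{}^\beta\alpha}$ such that $\varphi_\beta$ fixes $1$, preserves $\eta$, is the identity on $V_\beta$, and satisfies $\varphi_\beta(au)={}^\beta a\,\varphi_\beta(u)$. Moreover, for $u\in V_\alpha$, $v\in V_\beta$, $w\in V_\gamma$,
\begin{align}
v*u&=\varphi_\beta(u)*v,\label{com}\\
\varphi_\beta(u)*\varphi_\beta(w)&=l\,\varphi_\beta(u*w),\label{mult}\\
\varphi_{\gamma\beta}(u)&=h\,\varphi_\gamma\varphi_\beta(u),\label{proj}
\end{align}
where
\begin{align*}
l&=\kappa({}^\beta\alpha,{}^\beta\gamma,\beta)\,\kappa({}^\beta\alpha,\beta,\gamma)^{-1}\kappa(\beta,\alpha,\gamma),\\
h&=\kappa({}^{\gamma\beta}\alpha,\gamma,\beta)\,\kappa(\gamma,{}^\beta\alpha,\beta)^{-1}\kappa(\gamma,\beta,\alpha).
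\end{align*}

5) Let $\nu=\alpha\beta\alpha^{-1}\beta^{-1}$ and $z\in V_\nu$, and put $\mu_z(v)=z*v$. Then
\begin{equation}\label{trace}
\Tr\big(\kappa(\nu,\beta,\alpha)\,\mu_z\varphi_\beta|_{V_\alpha}\big)
=\Tr\big(\kappa(\nu,{}^\beta\alpha,\beta)\,\varphi_\alpha^{-1}\mu_z|_{V_\beta}\big).
\end{equation}

An \emph{isomorphism} of TF-algebras is a graded $K[A]$-linear bijection respecting $*$, $\eta$ and $\varphi$.

\subsection{Coboundary transformations}
For a normalized $\omega:G^2\to A$, the \emph{coboundary transform} $V^\omega$ has the same module and the same form $\eta$ as $V$. Its cocycle is $\delta\omega\cdot\kappa$, and its operations on $u\in V_\alpha$, $v\in V_\beta$ are
\[
u*^\omega v=\omega(\alpha,\beta)^{-1}\,u*v,\qquad
\varphi^\omega_\beta(u)=\omega(\beta,\alpha)^{-1}\omega({}^\beta\alpha,\beta)\,\varphi_\beta(u).
\]
These formulas show that $(V^\omega)^{\omega'}=V^{\omega\omega'}$ and that isomorphic algebras have isomorphic transforms. \emph{Coboundary equivalence} is the equivalence relation generated by these transformations and by isomorphisms.

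\section{HQFTs, $k$-invariants and crossed modules}

From now on $X$ is a path connected space with base point $x_0$, and $G=\pi_1(X,x_0)$, $A=\pi_2(X,x_0)$.

\subsection{HQFTs}
An \emph{$X$-curve} is a closed oriented 1-manifold with a base point on each component and a map to $X$ sending the base points to $x_0$. An \emph{$X$-surface} is a compact oriented cobordism $W$ between $X$-curves $M_0$ and $M_1$, with a map to $X$ extending the given ones. The components of $M_0$ and $M_1$ are its \emph{inputs} and \emph{outputs}. Homeomorphisms of $X$-curves and $X$-surfaces preserve all these data.

A (2-dimensional) \emph{$X$-HQFT} $(V,\tau)$ consists of finite-dimensional vector spaces $V_M$ for $X$-curves, isomorphisms $f_\#$ depending functorially on homeomorphisms $f$ of $X$-curves, and linear maps $\tau(W):V_{M_0}\to V_{M_1}$ for $X$-surfaces. The axioms are as follows \cite{Tu2,ST}.
\begin{itemize}
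\item $V_\emptyset=K$, and disjoint unions of curves and of surfaces go to tensor products, naturally and compatibly with permutations of the factors.
\item $\tau(W)$ is natural under homeomorphisms, and is unchanged by homotopies of the map $W\to X$ relative to $\partial W$.
\item Gluing $W_0$ to $W_1$ along $f$ gives $\tau(W_1)f_\#\tau(W_0)$.
\item The cylinder $M\times[0,1]$, mapped to $X$ through $M$, gives the identity.
\end{itemize}
An \emph{isomorphism} of HQFTs is a family of linear isomorphisms $\rho_M$ that is multiplicative under disjoint union, has $\rho_\emptyset=\id$, and commutes with all $f_\#$ and $\tau(W)$.

By adding cylinders, we may apply the gluing axiom to any set of boundary components. Also, $f_\#$ is the value of $\tau$ on two cylinders glued along $f$.

\subsection{The $k$-invariant}
A \emph{basic system} $\Omega$ consists of based loops $u_\alpha:S^1\to X$ representing the elements $\alpha\in G$, and singular triangles $f_{\alpha,\beta}$ whose sides $01$, $12$, $02$ are $u_\alpha$, $u_\beta$, $u_{\alpha\beta}$. The loop $u_\varepsilon$ is required to be constant, and $f_{\varepsilon,\alpha}$, $f_{\alpha,\varepsilon}$ to be the degenerate triangles on $u_\alpha$. Map the faces $123$, $023$, $013$, $012$ of a tetrahedron to $X$ by $f_{\beta,\gamma}$, $f_{\alpha\beta,\gamma}$, $f_{\alpha,\beta\gamma}$, $f_{\alpha,\beta}$. The resulting sphere, based at the vertex $0$ and oriented as the boundary, represents an element $\kappa^\Omega(\alpha,\beta,\gamma)\in A$. The map $\kappa=\kappa^\Omega$ is a normalized cocycle, whose class is the first $k$-invariant of $X$ \cite{EM}.

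\subsection{The crossed module}
Let $Y$ be the wedge of circles with one circle for each non-constant based loop in $X$, and let $j:Y\to X$ be the tautological map. Every based loop in $X$ has a tautological lift to $Y$, so every $X$-curve lifts to a $Y$-curve. We evaluate an $X$-HQFT on $Y$-curves and $Y$-surfaces by composing with $j$.

Put $P=\pi_1(Y)$, and let $C=\pi_2(X,Y)$ be the relative homotopy group of $j$. An element of $C$ is represented by a disc in $X$ together with a lift of its boundary loop to $Y$. As $\pi_2(Y)=0$, there is an exact sequence
\[
1\to A\to C\xrightarrow{\ \partial\ }P\to G\to1 .
\]
The group $P$ acts on $C$, and by Whitehead \cite{Wh}
\[
\partial({}^qc)=q\,\partial(c)\,q^{-1},\qquad {}^{\partial c}c'=cc'c^{-1}.
\]
In particular $A$ is central in $C$. The action of $P$ on $A$ is the usual action of $G$.

Given $\Omega$, let $\ba\in P$ be the class of the lift of $u_\alpha$. The triangle $f_{\alpha,\beta}$, with its sides lifted, represents an element of $C$; call its inverse $c_{\alpha,\beta}$. Then
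\[
\bar\varepsilon=1,\qquad c_{\varepsilon,\alpha}=c_{\alpha,\varepsilon}=1,\qquad \partial(c_{\alpha,\beta})\,\ba\bb=\overline{\alpha\beta}.
\]
The discs $123\cup013$ and $012\cup023$ in the tetrahedron represent $(c_{\alpha,\beta\gamma}\,{}^{\ba}c_{\beta,\gamma})^{-1}$ and $(c_{\alpha\beta,\gamma}\,c_{\alpha,\beta})^{-1}$. The sphere defining $\kappa$ is their difference, so
\begin{equation}\label{kappa}
c_{\alpha\beta,\gamma}\,c_{\alpha,\beta}=\kappa(\alpha,\beta,\gamma)\,c_{\alpha,\beta\gamma}\,{}^{\ba}c_{\beta,\gamma}.
\end{equation}

\section{The underlying TF-algebra}

Fix an $X$-HQFT $(V,\tau)$.

\subsection{The associative algebra}
Let $D$ be a disc with $n\ge0$ holes. We regard the boundaries $M_1,\dots,M_n$ of the holes as inputs and the outer circle $M_0$ as the output. \emph{Tails} are arcs $t_i$ from the base point of $M_0$ to that of $M_i$, meeting only at their origin and ordered so that $M_0=\prod_i t_iM_it_i^{-1}$ in $\pi_1(D)$.

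Suppose that each $M_i$ is a $Y$-curve of class $p_i\in P$, and that $p_0=\prod_i q_ip_iq_i^{-1}$ with $q_i\in P$. Cutting $D$ along the tails gives a disc, and $\pi_2(Y)=0$. Hence the boundary map extends to a map $D\to Y$ under which $t_i$ has class $q_i$, uniquely up to homotopy relative to $\partial D$. Any two choices of $D$ and tails with these boundary circles are related by a homeomorphism fixing the boundary. So $\tau(D)$ depends only on the $Y$-curves $M_i$ and the labels $q_i$. We denote it by $\langle q_1,\dots,q_n\rangle$. Concatenation of tails gives the \emph{substitution rule}: gluing $\langle q'_1,\dots,q'_m\rangle$ into the $i$-th hole replaces the entry $q_i$ by $q_iq'_1,\dots,q_iq'_m$.

By this rule and the cylinder axiom, the maps $\langle1\rangle$ identify the spaces $V_M$ of all connected $Y$-curves $M$ of class $p$ with one space $L_p$, compatibly with all the operations $\langle q_1,\dots,q_n\rangle$. On $L=\bigoplus_{p\in P}L_p$ define
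\[
1=\langle\ \rangle,\qquad xy=\langle1,1\rangle(x\otimes y),\qquad \Phi_q=\langle q\rangle:L_p\to L_{qpq^{-1}}.
\]
We need three more values of $\tau$.
\begin{itemize}
\item A disc in $Y$ whose boundary is an input gives $\lambda:L_1\to K$.
\item An annulus in $Y$ with two outputs, whose base points are joined by an arc of class $1$, gives $\iota_p\in L_{p^{-1}}\otimes L_p$.
\item A disc in $X$ representing $c\in C$, whose boundary is an output, gives $[c]\in L_{\partial c}$.
\end{itemize}
The first two are well defined by the same uniqueness argument. The third is well defined because a change of representative amounts to attaching an annulus $\langle1\rangle$.

\begin{lemma}\label{L}
$L$ is an associative unital $P$-graded algebra, $\Phi$ is an action of $P$ by algebra automorphisms, and the following hold.
\begin{enumerate}
\item[(i)] $\Phi_p=\id$ on $L_p$, and $yx=\Phi_q(x)y$ for $y\in L_q$, $x\in L$.
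\item[(ii)] $\lambda\Phi_q=\lambda$. The pairing $\lambda(xy)$ of $L_p$ with $L_{p^{-1}}$ is non-degenerate, and $\iota_p$ is the tensor dual to it.
\item[(iii)] For $z\in L_{pqp^{-1}q^{-1}}$, the map $x\mapsto z\Phi_q(x)$ on $L_p$ and the map $y\mapsto\Phi_p^{-1}(zy)$ on $L_q$ have the same trace.
\item[(iv)] $c\mapsto[c]$ is a homomorphism from $C$ to the units of $L$, and $\Phi_q[c]=[{}^qc]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence follows from the substitution rule, which also gives
\begin{equation}\label{holes}
\langle q_1,\dots,q_n\rangle(x_1\otimes\dots\otimes x_n)=\Phi_{q_1}(x_1)\cdots\Phi_{q_n}(x_n).
\end{equation}

(i) Evaluate one surface using two systems of tails. In an annulus, replace $t_1$ by $t_1M_1$. In a disc with two holes, replace $(t_1,t_2)$ by $(t_1M_1t_1^{-1}t_2,\ t_1)$, which lists the holes in the opposite order. In both cases the new paths are homotopic to tails.

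(ii) A disc with an annulus attached is a disc, so $\lambda\Phi_q=\lambda$. The pairing $\lambda(xy)$ is the value of an annulus with two inputs, and gluing $\iota_p=\sum_i x^i\otimes x_i$ to one of them gives $\langle1\rangle$. Thus $x=\sum_i\lambda(xx^i)\,x_i$ for all $x\in L_p$. Since this holds for both $p$ and $p^{-1}$, the claim follows.

(iii) Gluing an output to an input of the same surface can be done by attaching the two annuli of (ii), and so it takes the trace. Take a square with boundary $rsr^{-1}s^{-1}$, make a hole joined to the initial vertex by an arc $t$, and glue the opposite sides. Map this punctured torus to $Y$ so that $r,s,t$ have classes $p,q,1$, and put $z$ at the hole. Cutting along $r$ gives a disc with two holes and tails $(t,s)$, that is, $\langle1,q\rangle$. Cutting along $s$ gives one with tails $(r^{-1}t,r^{-1})$, that is, $\langle p^{-1},p^{-1}\rangle$. So both traces equal the value of the torus on $z$.

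(iv) By the definition of the product and the action in $C$, filling the holes of $\langle q_1,\dots,q_n\rangle$ with discs representing $c_1,\dots,c_n$ gives a disc representing $\prod_i{}^{q_i}c_i$. Take $n=0,1,2$.
\end{proof}

From now on we write $c$ for $[c]$ in products in $L$.

\subsection{Construction of the TF-algebra}
Adjoin $P$ to $L$ by forming the skew group algebra $R=\bigoplus_{q\in P}Lq$, in which $qx=\Phi_q(x)q$. Grade it by giving $xq$ the degree $pq$ for $x\in L_p$. By Lemma~\ref{L}(i),
\begin{equation}\label{rule}
yx=\Phi_r(x)\,y,\quad\text{in particular}\quad yc={}^rc\,y,\qquad\text{for } y\in R_r,\ x\in L,\ c\in C.
\end{equation}
Fix a basic system $\Omega$ and put
\[
V_\alpha=L_{\ba}=V_{(S^1,u_\alpha)}\subset R_{\ba},\qquad V^\Omega=\bigoplus_{\alpha\in G}V_\alpha .
\]

\smallskip
Step 1 (\emph{The module}). The group $A\subset C$ acts by left multiplication. Its image lies in $L_1$, which is central in $L$ by \eqref{rule}. For $u\in V_\alpha$ we have $au=\Phi_{\ba}(au)={}^\alpha a\,u$, because $\Phi_{\ba}$ is the identity on $V_\alpha$.

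\smallskip
Step 2 (\emph{The product}). For $u\in R_{\ba}$ and $v\in R_{\bb}$ put
\[
u*v=c_{\alpha,\beta}\,uv\in R_{\overline{\alpha\beta}} .
\]
By \eqref{rule}, for $w\in R_{\bg}$,
\[
(u*v)*w=c_{\alpha\beta,\gamma}\,c_{\alpha,\beta}\,uvw,\qquad
u*(v*w)=c_{\alpha,\beta\gamma}\,{}^{\ba}c_{\beta,\gamma}\,uvw .
\]
So \eqref{kappa} gives \eqref{assoc} on all the spaces $R_{\ba}$. On $V^\Omega$ the product is $K[A]$-bilinear with unit $1$. On the larger spaces we still have $(au)*v=a(u*v)$, and we may cancel $v$ from $u*v=u'*v$ whenever $v$ is invertible in $R$. This applies to $v=\bb$.

\smallskip
Step 3 (\emph{The form}). On $V_\varepsilon=L_1$ put $\eta(u,v)=\lambda(uv)$. This form is symmetric and non-degenerate. The pairing of $V_\alpha$ with $V_{\alpha^{-1}}$ is $\lambda(c_{\alpha,\alpha^{-1}}uv)$. It is non-degenerate by Lemma~\ref{L}(ii), since $c_{\alpha,\alpha^{-1}}$ is a homogeneous unit.

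\smallskip
Step 4 (\emph{The action of $G$}). For $u\in V_\alpha$ put
\[
\varphi_\beta(u)=d_{\beta,\alpha}\,\Phi_{\bb}(u),\qquad d_{\beta,\alpha}=c_{{}^\beta\alpha,\beta}^{-1}\,c_{\beta,\alpha}.
\]
This is a bijection $V_\alpha\to V_{{}^\beta\alpha}$, and $\varphi_\beta(au)={}^\beta a\,\varphi_\beta(u)$. As $d_{\beta,\beta}=d_{\beta,\varepsilon}=1$, Lemma~\ref{L} shows that $\varphi_\beta$ is the identity on $V_\beta$, fixes $1$ and preserves $\eta$. By \eqref{rule},
\begin{equation}\label{conj}
v*u=c_{\beta,\alpha}\Phi_{\bb}(u)\,v=\varphi_\beta(u)*v\qquad\text{for all } v\in R_{\bb}.
\end{equation}
This includes \eqref{com}. With $v=\bb$, it says that $\varphi_\beta$ is conjugation by $\bb$ for the product $*$. Using only \eqref{assoc} and \eqref{conj}, we get for $u\in V_\alpha$, $w\in V_\gamma$
\begin{align*}
(\varphi_\beta u*\varphi_\beta w)*\bb
&=\kappa({}^\beta\alpha,{}^\beta\gamma,\beta)\;\varphi_\beta u*(\bb*w)\\
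&=\kappa({}^\beta\alpha,{}^\beta\gamma,\beta)\,\kappa({}^\beta\alpha,\beta,\gamma)^{-1}\,(\bb*u)*w\\
&=l\;\varphi_\beta(u*w)*\bb,\\[1ex]
\varphi_{\gamma\beta}u*(\bg*\bb)=(\bg*\bb)*u
&=\kappa(\gamma,\beta,\alpha)\;\bg*(\varphi_\beta u*\bb)\\
&=\kappa(\gamma,\beta,\alpha)\,\kappa(\gamma,{}^\beta\alpha,\beta)^{-1}\,(\varphi_\gamma\varphi_\beta u*\bg)*\bb\\
&=h\;\varphi_\gamma\varphi_\beta u*(\bg*\bb).
\end{align*}
Cancelling the units $\bb$ and $\bg*\bb$ gives \eqref{mult} and \eqref{proj}.

\smallskip
Step 5 (\emph{The trace}). In the notation of \eqref{trace}, put $\kappa_1=\kappa(\nu,\beta,\alpha)$, $\kappa_2=\kappa(\nu,{}^\beta\alpha,\beta)$ and
\[
y=d_{\alpha,\beta}^{-1}\,c_{\nu,\beta}\,z=c_{\alpha,\beta}^{-1}\,c_{\nu\beta,\alpha}\,c_{\nu,\beta}\,z\in L_{\ba\bb\ba^{-1}\bb^{-1}} .
\]
For $u\in V_\alpha$, \eqref{assoc} and \eqref{conj} give $\kappa_1(z*\varphi_\beta u)*\bb=\kappa_2(z*\bb)*u$. Expanding $*$ and cancelling $\bb$ gives the first of the formulas
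\[
\kappa_1\,\mu_z\varphi_\beta(u)=\kappa_2\,y\,\Phi_{\bb}(u),\qquad
\varphi_\alpha^{-1}\mu_z(v)=\Phi_{\ba}^{-1}(yv)\quad(v\in V_\beta).
\]
The second follows from the definitions. By Lemma~\ref{L}(iii), applied to $\kappa_2y=y\kappa_2$, the left side of \eqref{trace} is the trace of $v\mapsto\varphi_\alpha^{-1}\mu_z(\kappa_2v)$ on $V_\beta$. By cyclicity of the trace, this is the right side.

\smallskip
We have proved the following.

\begin{theorem}\label{exist}
For every $X$-HQFT $(V,\tau)$ and every basic system $\Omega$, the space $V^\Omega$ with these operations is a TF-algebra over $(G,A,\kappa^\Omega)$.
\end{theorem}

\begin{remark}\label{same}
Left multiplication by $c\in C$ inserts a disc representing $c$ into a surface. Thus $a\in A$ acts by connected sum with a sphere, the product $*$ is the value of the disc with two holes made from $f_{\alpha,\beta}$ and collars, and $\varphi_\beta$ is the value of the annulus made from $f_{\beta,\alpha}$ and $f_{{}^\beta\alpha,\beta}$. The unit and the form $\eta$ come from constant maps. So $V^\Omega$ is the algebra defined in \cite[Section~3]{ST}.
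\end{remark}

\subsection{Change of the basic system}

\begin{lemma}\label{change}
For any two basic systems $\Omega,\Omega'$ there is a normalized $\omega:G^2\to A$ such that $\kappa^{\Omega'}=\delta\omega\cdot\kappa^\Omega$ and $V^{\Omega'}\cong(V^\Omega)^\omega$ for every $X$-HQFT.
\end{lemma}

\begin{proof}
The algebra $R$ does not depend on the basic system. Mark the data of $\Omega'$ with primes. Choose $e_\alpha\in C$ with $\partial(e_\alpha)\ba=\ba'$ and $e_\varepsilon=1$, and define $\omega$ by
\[
c'_{\alpha,\beta}\,e_\alpha\,{}^{\ba}e_\beta=\omega(\alpha,\beta)^{-1}e_{\alpha\beta}\,c_{\alpha,\beta}.
\]
The two products of $c$'s and $e$'s have the same boundary, so $\omega$ takes values in $A$. It is normalized. The bijections $e:R_{\ba}\to R_{\ba'}$, $u\mapsto e_\alpha u$, are $K[A]$-linear, carry $V^\Omega$ onto $V^{\Omega'}$, and preserve $\eta$. By \eqref{rule},
\begin{equation}\label{e}
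e(u)*'e(v)=\omega(\alpha,\beta)^{-1}e(u*v)\qquad(u\in R_{\ba},\ v\in R_{\bb}).
\end{equation}
For $u\in V_\alpha$, \eqref{conj} and \eqref{e} give
\[
\varphi'_\beta(eu)*'e(\bb)=e(\bb)*'e(u)=\omega(\beta,\alpha)^{-1}\omega({}^\beta\alpha,\beta)\,e(\varphi_\beta u)*'e(\bb).
\]
Cancelling $e(\bb)$, we see that $e$ carries the operations of $(V^\Omega)^\omega$ to those of $V^{\Omega'}$.

Formulas \eqref{assoc} and \eqref{e} use only the rule $yc={}^{\deg y}c\,y$, so they also hold in the group $C\rtimes P$ with $\deg(cq)=\partial(c)q$. Comparing in this group the two bracketings of $e(\ba)*'e(\bb)*'e(\bg)$ gives $\kappa^{\Omega'}=\delta\omega\cdot\kappa^\Omega$.
\end{proof}

\subsection{Recovering the HQFT}

\begin{lemma}\label{formula}
Let $W$ be a connected $X$-surface whose boundary has been lifted to $Y$. Then $\tau(W)$ is obtained by inserting one vector $[c]$ and some tensors $\iota_p$ into a map $\lambda\circ\langle q_1,\dots,q_n\rangle$. The formula does not depend on the HQFT.
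\end{lemma}

\begin{proof}
The complement $W^\circ$ of a small open disc in $W$ deformation retracts onto a graph containing $\partial W$. Since $P\to G$ is onto, after a homotopy relative to $\partial W$ the lift extends to $W^\circ$. The removed disc then contributes a vector $[c]$.

In $W^\circ$ choose the following disjoint pieces: a disc, a collar of each output, and one annulus across each handle. Their complement is connected and planar, so it is a disc with holes whose outer circle bounds the chosen disc. Choose base points on the new circles. Deform the map to $Y$, relative to $\partial W^\circ$, so that these points go to the vertex, as does an arc joining the two base points of each collar and each annulus. Regard both ends of the collars and annuli as outputs. These pieces then have values $\iota_p$, the chosen disc has value $\lambda$, and the complement has value $\langle q_1,\dots,q_n\rangle$.
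\end{proof}

\begin{theorem}\label{main}
Let $(V,\tau)$ and $(U,\tau')$ be $X$-HQFTs, and let $\Omega$ be a basic system. Every isomorphism of TF-algebras $V^\Omega\to U^\Omega$ extends uniquely to an isomorphism of HQFTs. The two HQFTs are isomorphic if and only if $V^\Omega\cong U^\Omega$.
\end{theorem}

\begin{proof}
An isomorphism of HQFTs respects all the operations defined above, so it restricts to an isomorphism of TF-algebras.

Conversely, let $\rho:V^\Omega\to U^\Omega$ be an isomorphism. Each $p\in P$ can be written as $\partial(c)\ba$, with $\alpha$ unique and $c$ unique up to $A$, and then $L_p=cV_\alpha$. Hence the formula $\rho(cu)=c\rho(u)$ defines a graded bijection between the algebras $L$ of the two theories. It commutes with left multiplication by $C$. For $u\in V_\alpha$ and $v\in V_\beta$ we have
\[
(cu)(c'v)=c\,{}^{\ba}c'\,c_{\alpha,\beta}^{-1}\,(u*v),\qquad
\Phi_{\bb}(cu)={}^{\bb}c\;d_{\beta,\alpha}^{-1}\,\varphi_\beta(u).
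\]
So $\rho$ is multiplicative, preserves the vectors $[c]$, and commutes with each $\Phi_{\bb}$. It also commutes with $\Phi_{\partial c}$, which is conjugation by $c$, and therefore with every $\Phi_q$. It preserves $\lambda=\eta(\,\cdot\,,1)$, and hence the tensors $\iota_p$.

Lift each connected $X$-curve $M$ to $Y$, using the tautological lift for $(S^1,u_\alpha)$. This identifies $V_M$ with some $L_p$ and so defines $\rho_M$. For other curves take tensor products. By Lemma~\ref{formula} and \eqref{holes}, these maps commute with $\tau(W)$ for connected $W$, and hence for all $W$. They commute with the maps $f_\#$ because these are values of $\tau$. Finally, any extension of $\rho$ must commute with the identifications $\langle1\rangle$ and with multiplication by $[c]$, so the extension is unique.
\end{proof}

\section{Coboundary equivalence and cohomological HQFTs}

By Lemma~\ref{change} and Theorem~\ref{main}, isomorphic HQFTs have coboundary equivalent TF-algebras, for any choices of basic systems. The converse takes the following form.

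\begin{corollary}
The algebras $V^\Omega$ and $U^\Omega$ are coboundary equivalent if and only if $U^\Omega\cong(V^\Omega)^\omega$ for a normalized $2$-cocycle $\omega$. The isomorphism class of $(V^\Omega)^\omega$ depends only on the class of $\omega$ in $H^2(G,A)$. In particular, if $H^2(G,A)=0$, then two $X$-HQFTs are isomorphic if and only if their TF-algebras are coboundary equivalent.
\end{corollary}

\begin{proof}
A chain of isomorphisms and coboundary transformations reduces to one transformation $\omega$ followed by one isomorphism. Both ends have the cocycle $\kappa^\Omega$, so $\delta\omega=1$. If $\delta\psi$ is normalized, then $\psi(\varepsilon)=1$, and the proof of Lemma~\ref{change} with $\Omega'=\Omega$ and $e_\alpha=\psi(\alpha)^{-1}$ gives $(V^\Omega)^{\delta\psi}\cong V^\Omega$. The last claim follows from Theorem~\ref{main}.
\end{proof}

The hypothesis $H^2(G,A)=0$ holds if $X$ is aspherical, if $X$ is simply connected, or if $G$ is free. It cannot be dropped. To see this, recall that every class $\theta\in H^2(X;K^*)$ defines a cohomological $X$-HQFT, whose value on a closed surface $g:W\to X$ is $\theta(g_*[W])$; see \cite[Chapter~I]{Tu2}.

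\begin{example}\label{counter}
Let $X=T\vee S^2$, where $T$ is a torus, and suppose that $K$ contains an element $\zeta\ne0,1$. Let $F:X\to X$ be the identity on $S^2$, and on $T$ the map $T\to T\vee S^2$ that pinches off a small disc at the base point. Then $F$ induces the identity on $G$. It also induces the identity on $A$, which is generated as a $G$-module by the sphere. In homology, $F_*[T]=[T]+[S^2]$.

Let $(V,\tau)$ be the cohomological HQFT of the class $\theta$ with $\theta[T]=1$ and $\theta[S^2]=\zeta$. Let $(U,\tau')$ be its pull-back along $F$, so that $\tau'(W,g)=\tau(W,Fg)$. The image $F\Omega$ of a basic system is a basic system, and $U^\Omega=V^{F\Omega}$ by Remark~\ref{same}. So $U^\Omega$ and $V^\Omega$ are coboundary equivalent, by Lemma~\ref{change}. But on the closed surface $T\subset X$ the two HQFTs take the values $\tau(T)=1$ and $\tau'(T)=\zeta$, so they are not isomorphic.
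\end{example}

\begin{thebibliography}{DPR}

\bibitem[At]{At} M.~Atiyah, \emph{Topological quantum field theories}, Publ. Math. IH\'ES \textbf{68} (1988), 175--186.

\bibitem[BT]{BT} M.~Brightwell and P.~Turner, \emph{Representations of the homotopy surface category of a simply connected space}, J. Knot Theory Ramifications \textbf{9} (2000), 855--864.

\bibitem[DPR]{DPR} R.~Dijkgraaf, V.~Pasquier and P.~Roche, \emph{Quasi Hopf algebras, group cohomology and orbifold models}, Nuclear Phys. B Proc. Suppl. \textbf{18B} (1990), 60--72.

\bibitem[EM]{EM} S.~Eilenberg and S.~MacLane, \emph{Determination of the second homology and cohomology groups of a space by means of homotopy invariants}, Proc. Nat. Acad. Sci. USA \textbf{32} (1946), 277--280.

\bibitem[MW]{MW} S.~MacLane and J.~H.~C.~Whitehead, \emph{On the $3$-type of a complex}, Proc. Nat. Acad. Sci. USA \textbf{36} (1950), 41--48.

\bibitem[PT]{PT} T.~Porter and V.~Turaev, \emph{Formal homotopy quantum field theories, I: Formal maps and crossed $\mathcal C$-algebras}, J. Homotopy Relat. Struct. \textbf{3} (2008), 113--159.

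\bibitem[ST]{ST} M.~D.~Staic and V.~Turaev, \emph{Remarks on $2$-dimensional HQFTs}, Algebr. Geom. Topol. \textbf{10} (2010), 1367--1393; arXiv:0912.1380.

\bibitem[Tu1]{Tu1} V.~Turaev, \emph{Homotopy field theory in dimension $2$ and group-algebras}, arXiv:math/9910010.

\bibitem[Tu2]{Tu2} V.~Turaev, \emph{Homotopy Quantum Field Theory}, EMS Tracts in Mathematics 10, European Mathematical Society, 2010.

\bibitem[Wh]{Wh} J.~H.~C.~Whitehead, \emph{Combinatorial homotopy. II}, Bull. Amer. Math. Soc. \textbf{55} (1949), 453--496.

\bibitem[Wi]{Wi} S.~Willerton, \emph{The twisted Drinfeld double of a finite group via gerbes and finite groupoids}, Algebr. Geom. Topol. \textbf{8} (2008), 1419--1457.

\end{thebibliography}

\end{document}
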